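\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Absence of phase transition: From repulsive to stable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a classical gas with an arbitrary stable and tempered pair potential, we prove analyticity of the pressure and a transportation inequality on an explicit interval of activities. If the attraction decays like a power, we also prove uniqueness of the Gibbs measure. The interval is always longer than that of Procacci and Yuhjtman, by a factor of up to $e^2$, and it extends the theorem of Michelen and Perkins from repulsive to stable potentials. For hard-core potentials of finite range with an attractive well, our threshold is exponentially close to a Lee--Yang zero at low temperature.
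\end{abstract}

\section{Introduction}

\textit{Stable gases.} Let $\phi:\R^d\to(-\infty,+\infty]$ be an even measurable pair potential, in which the inverse temperature is included. A finite configuration $\omega$ with $|\omega|$ points has energy $U(\omega)=\sum_{\{x,y\}\subset\omega}\phi(x-y)$. We assume that $\phi$ is \textit{stable}: for some $B\ge0$,
\[
U(\omega)\ge-B|\omega|\qquad\text{for all }\omega .
\]
Write $\phi=\phi_+-\phi_-$ for the decomposition into positive and negative parts; stability gives $\phi_-\le2B$. We also assume that $\phi$ is \textit{tempered}, meaning that the constants
\[
C_\pm:=\int_{\R^d}k_\pm(x)\dd x,\qquad k_\pm:=1-e^{-\phi_\pm},
\]
are finite. We exclude the ideal gas by requiring $C_+>0$. For a bounded Borel set $\Lambda$ of positive volume, the partition function is the entire function
\[
Z_\Lambda(z)=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}e^{-U(x_1,\dots,x_n)}\dd x .
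\]
For an activity $z>0$, its terms define the Gibbs measure $\mu_\Lambda$. The pressure is $p(z)=\lim|\Lambda|^{-1}\log Z_\Lambda(z)$, the limit being taken along cubes.

One says that there is no phase transition when $p$ is analytic, or when the infinite-volume Gibbs measure is unique. Penrose \cite{Pen} and Ruelle \cite{Ru69} proved that the Mayer series of $p$ converges for
\begin{equation}\label{PR}
|z|<e^{-2B-1}\Big/\int_{\R^d}|e^{-\phi}-1|\dd x .
\end{equation}
This is also the classical range of the Kirkwood--Salsburg equations, from which uniqueness at small activity is derived \cite{Ru70}. The following two theorems improve on it in different directions.

\begin{theorem}[Procacci and Yuhjtman \cite{PY}]\label{PYthm}
For every stable and tempered $\phi$, the Mayer series converges when
\[
|z|<z_{\mathrm{PY}}:=\frac{e^{-B-1}}{C_++C_-}.
\]
\end{theorem}

\begin{theorem}[Michelen and Perkins \cite{MP}]\label{MPthm}
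If $\phi\ge0$, then the pressure is analytic and the Gibbs measure is unique for $0\le z<e/C_+$.
\end{theorem}

For $\phi\ge0$, the second bound is $e^2$ times the first. It lies outside the disc of convergence of the Mayer series, whose radius is at most $1/C_+$ (\cite{Ru69}, Section 4.5). It has since been raised further for repulsive potentials \cite{MP2,GJMPPS}. He \cite{He} extended the method to locally stable potentials with a hard core.

All of these extensions need the energy gained by inserting one particle to be bounded. This fails for the Lennard-Jones potential. To our knowledge, it has remained open whether Theorem \ref{MPthm} has a counterpart for general stable potentials, for which Theorem \ref{PYthm} is the best available bound.

\medskip
\textit{Objective and organization.} We give such a counterpart. We define a Dobrushin constant $D(z)$, equal to $zC_+$ in the repulsive case, and a threshold $z_*$ below which $D(z)<e$. For $z<z_*$ we prove:
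\begin{enumerate}
\item[(1)] the absence of Lee--Yang zeros near $[0,z]$, and analyticity of the pressure;
\item[(2)] uniqueness of the Gibbs measure, when $\phi_-$ decays like a power;
\item[(3)] a transportation inequality for $\mu_\Lambda$, uniform in the volume.
\end{enumerate}

Our starting point is the work of Ma, Shen, Wang and Wu \cite{MSWW} on repulsive gases. They measure the effect of one additional particle in Wasserstein distance through Dobrushin's kernel $z(1-e^{-\phi})$, and they convert it into a bound on Laplace transforms of Lipschitz functionals. To define $D(z)$ and prove (3), we apply this scheme to clusters of particles instead of particles, in a metric weighted by the size of a cluster. The clusters are built from random bonds, as in \cite{FK,CK}, so that different clusters only repel each other. The passage from $D<1$ to $D<e$ uses a weighted form of the contraction argument of \cite{MP}.

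In explicit terms, our main result (Theorem \ref{main}) covers all activities
\begin{equation}\label{explicit}
z<\frac{e^{1-a-B}}{C_++eC_-},\qquad\text{where } a:=\frac{eC_-}{C_++eC_-}\in[0,1).
\end{equation}
This is $e/C_+$ when $\phi\ge0$, and it exceeds $z_{\mathrm{PY}}$ for every potential. For the Lennard-Jones gas in $\R^3$, the gain tends to $e^2$ at high temperature (see Remark \ref{gain}).

Section \ref{sec2} constructs the gas of clusters and its Dobrushin constant. Section \ref{sec3} estimates the response of this gas to one cluster and deduces the transportation inequality. Analyticity and uniqueness are proved in Section \ref{sec4}. Section \ref{sec5} examines how sharp $z_*$ is at low temperature.

\section{A repulsive gas of clusters}\label{sec2}

\textit{Clusters.} Given a configuration, join each pair of points $x,y$ by a \textit{bond}, independently, with probability $k_-(x-y)$. The connected components of the resulting graph are the \textit{clusters}. Let $\cC$ be the space of non-empty finite subsets of $\R^d$. For $\gamma\in\cC$, let $q(\gamma)$ be the probability that the random graph on $\gamma$ is connected. Define a measure $m$ on $\cC$ by
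\[
\int g\dd m=\sum_{n\ge1}\frac{z^n}{n!}\int_{(\R^d)^n}\big(g\,q\,e^{-U}\big)(x_1,\dots,x_n)\dd x,
\]
and let $m_\Lambda$ be its restriction to the subsets of $\Lambda$. Put $w_1=1$ and
\[
w_n=\frac1{n!}\int_{(\R^d)^{n-1}}\big(q\,e^{-U}\big)(0,x_2,\dots,x_n)\dd x_2\cdots\mathrm{d}x_n ,\qquad n\ge2.
\]
By translation invariance, for $g\ge0$,
\begin{equation}\label{mass}
\int g(|\gamma|)\,m_\Lambda(\mathrm{d}\gamma)\le|\Lambda|\sum_ng(n)w_nz^n .
\end{equation}

\begin{definition}
Let $z_0$ be the radius of convergence of $\sum_nw_nz^n$. We set
\[
D(z):=C_+\sum_{n\ge1}n^2w_nz^n,\qquad z_*:=\sup\{z<z_0:\ D(z)<e\}.
\]
\end{definition}

For two configurations, write $W_\pm(\gamma,\gamma')=\sum_{x\in\gamma,\,y\in\gamma'}\phi_\pm(x-y)$. For a finite family of clusters $\xi=(\gamma_1,\dots,\gamma_k)$, write
\[
\cE(\xi)=\sum_{i<j}W_+(\gamma_i,\gamma_j)\ge0,\qquad N(\xi)=\sum_i|\gamma_i| .
\]
A function of particle configurations is regarded as a function of $\xi$ by superposing the clusters.

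\begin{lem}\label{rep}
For every measurable $F\ge0$,
\[
\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}Fe^{-U}\dd x=\sum_{k\ge0}\frac1{k!}\int Fe^{-\cE}\dd m_\Lambda^{\otimes k}.
\]
The same holds for complex $F$ when the series converge absolutely.
\end{lem}

\begin{proof}
The clusters of $\omega$ form a given partition $\{\gamma_1,\dots,\gamma_k\}$ with probability $\prod_iq(\gamma_i)\prod_{i<j}e^{-W_-(\gamma_i,\gamma_j)}$. These probabilities sum to one. Multiplying by $e^{-U(\omega)}$ and using $\phi+\phi_-=\phi_+$, we find
\[
e^{-U(\omega)}=\sum_{\{\gamma_1,\dots,\gamma_k\}}e^{-\cE(\gamma_1,\dots,\gamma_k)}\prod_iq(\gamma_i)e^{-U(\gamma_i)}.
\]
Now multiply by $F$, integrate, and group the partitions according to the sizes of their blocks.
\end{proof}

\textit{The Dobrushin kernel.} The presence of a cluster $\gamma$ lowers the activity of the other clusters from $m$ to $(1-K(\gamma,\cdot))m$, where
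\[
K(\gamma,\gamma'):=1-e^{-W_+(\gamma,\gamma')}\in[0,1].
\]

\begin{lem}\label{kernel}
For every $g\ge0$ and $\gamma\in\cC$,
\[
\int K(\gamma,\gamma')g(|\gamma'|)\,m(\mathrm{d}\gamma')\le C_+|\gamma|\sum_nn\,g(n)w_nz^n .
\]
\end{lem}

\begin{proof}
We have $K(\gamma,\gamma')\le\sum_{x\in\gamma}\sum_{y\in\gamma'}k_+(x-y)$. Fix $x$ and $n=|\gamma'|$. Each of the $n$ choices of $y$ contributes $C_+g(n)w_nz^n$, by translation invariance.
\end{proof}

Taking $g(n)=n$ gives $\int K(\gamma,\gamma')|\gamma'|\,m(\mathrm{d}\gamma')\le D(z)|\gamma|$. The left-hand side is the Wasserstein distance between the Poisson measures with intensities $m$ and $(1-K(\gamma,\cdot))m$, for the metric $d_\varphi$ of \cite{MSWW} with weight $\varphi(\gamma)=|\gamma|$. Thus $D(z)$ plays the role of the Dobrushin constant of that paper.

\begin{prop}\label{tree}
Every $z$ satisfying \eqref{explicit} is smaller than $z_*$.
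\end{prop}

\begin{proof}
If $C_-=0$, then $D(z)=zC_+$ and the claim is clear. Suppose that $C_->0$. A connected graph contains a spanning tree, so stability and Cayley's formula give
\[
w_n\le e^{Bn}\,\frac{n^{n-2}}{n!}\,C_-^{n-1}.
\]
Put $t=ze^BC_-$. Condition \eqref{explicit} says that $t<ae^{-a}$. In particular $t<1/e$, so $z<z_0$. The tree function $T=\sum_nn^{n-1}t^n/n!$ satisfies $Te^{-T}=t$ and $T<1$, hence $T<a$. Differentiating this relation gives $\sum_{n\ge1}n^nt^n/n!=T/(1-T)$. Therefore
\[
D(z)\le\frac{C_+}{C_-}\,\frac{T}{1-T}<\frac{C_+}{C_-}\,\frac a{1-a}=e .
\]
Since \eqref{explicit} is an open condition, $z<z_*$.
\end{proof}

\begin{remark}\label{gain}
The ratio of the bound in \eqref{explicit} to $z_{\mathrm{PY}}$ is
\[
e^{1-a}\big(a+e(1-a)\big),
\]
which decreases from $e^2$ at $a=0$ to $1$ at $a=1$. For $\phi(x)=\beta(|x|^{-12}-2|x|^{-6})$ in $\R^3$, the constant $C_+$ is of order $\beta^{1/4}$ and $C_-=O(\beta)$ as $\beta\to0$. Hence $a\to0$.
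\end{remark}

\section{The response to one cluster}\label{sec3}

\textit{Perturbed partition functions.} Fix $0<z<z_*$ and choose $\kappa>0$ with $ze^\kappa<z_*$. The following constants do not depend on $\Lambda$:
\[
r:=\sqrt{D(ze^\kappa)/e}<1,\qquad A:=C_+\sum_nn^3w_n(ze^\kappa)^n,
\]
\[
M:=\frac{\sqrt{eA}}{1-r},\qquad s_0:=\frac{\kappa}{4(M+1)}.
\]
We also put $c_\Lambda:=\int e^{\kappa|\gamma|}m_\Lambda(\mathrm{d}\gamma)$, which is $O(|\Lambda|)$ by \eqref{mass}.

A measurable functional $G$ of finite families of clusters, with $G(\emptyset)=0$, is called \textit{$s$-admissible} if one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is real and $|G(\xi+\gamma)-G(\xi)|\le s|\gamma|$ for all $\xi$ and $\gamma$;
\item[(ii)] $G=\zeta N$ for some $\zeta\in\mathbb{C}$ with $|\zeta|\le s$.
\end{enumerate}
In both cases $|G|\le sN$. For such $G$ with $s\le s_0$, and for measurable $f:\cC\to[0,1]$, define
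\[
Z(f,G)=\sum_{k\ge0}\frac1{k!}\int e^{G-\cE}\prod_{i=1}^kf(\gamma_i)\dd m_\Lambda^{\otimes k}.
\]
Let $\E_f$ denote expectation under the probability measure with normalization $Z(f,0)\ge1$. Inserting a cluster $\gamma$ replaces $f$ by $f^\gamma:=f\,(1-K(\gamma,\cdot))$, and we write
\[
R_f(\gamma):=Z(f^\gamma,0)/Z(f,0)\in(0,1].
\]

Call $G$ \textit{regular} if $Z(f,\tau G)\ne0$ for all $f$ and all $\tau\in[0,1]$. In that case, let $L(f,G)$ be the logarithm of $\E_fe^G=Z(f,G)/Z(f,0)$ obtained by continuity in $\tau$. The response of the Laplace transform to the cluster $\gamma$ is
\[
u_f(\gamma):=L(f^\gamma,G)-L(f,G).
\]

\begin{prop}\label{response}
If $G$ is $s$-admissible with $s\le s_0$, then $G$ is regular and, for all $f$ and $\gamma$,
\[
|u_f(\gamma)|\le Ms|\gamma|,\qquad|L(f,G)|\le c_\Lambda .
\]
\end{prop}

\begin{proof}
\textit{Step 1. An interpolation identity.} Let $f_t=(1-t)f_0+tf_1$. Termwise differentiation gives
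\begin{equation}\label{deriv}
\frac{\mathrm{d}}{\mathrm{d}t}Z(f_t,G)=\int(f_1-f_0)(\gamma')\,Z\big(f_t^{\gamma'},G(\cdot+\gamma')\big)\,m_\Lambda(\mathrm{d}\gamma').
\end{equation}
Moreover, $Z(f_t^{\gamma'},G(\cdot+\gamma'))=e^{\theta}Z(f_t^{\gamma'},G)$ for some $\theta=\theta(t,\gamma')$ with $|\theta|\le s|\gamma'|$. In case (i) this follows from positivity, and in case (ii) we have $\theta=\zeta|\gamma'|$.

Suppose that $G$ is regular. The function $Z(f_t,\tau G)$ then has a continuous logarithm on the square $0\le t,\tau\le1$. Divide \eqref{deriv} by $Z(f_t,G)$, subtract the same identity for $G=0$, and integrate in $t$. With $v:=u_{f_t}(\gamma')+\theta$, we obtain
\begin{equation}\label{interp}
L(f_1,G)-L(f_0,G)=\int_0^1\!\!\int(f_1-f_0)(\gamma')R_{f_t}(\gamma')\,(e^v-1)\,m_\Lambda(\mathrm{d}\gamma')\dd t .
\end{equation}

\textit{Step 2. An a priori bound.} Suppose that $G$ is regular and that $L(f,G)$ is bounded in $f$. Then
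\[
x(G):=\sup_{f,\gamma}\frac{|u_f(\gamma)|}{|\gamma|},\qquad
y:=\sup_{f,\gamma}\Big(\frac{R_f(\gamma)}{|\gamma|}\Big)^{1/2}|u_f(\gamma)|
\]
are finite. We claim that
\begin{equation}\label{apriori}
x(G)+s\le\kappa/2\quad\Longrightarrow\quad x(G)\le Ms .
\end{equation}

Take $f_0=f$ and $f_1=f^\gamma$, so that $f_1-f_0=-fK(\gamma,\cdot)$. By \eqref{deriv} with $G=0$, we have $R_f(\gamma)=e^{-S}$, where
\begin{equation}\label{S}
S=\int_0^1\!\!\int K(\gamma,\gamma')f(\gamma')R_{f_t}(\gamma')\,m_\Lambda(\mathrm{d}\gamma')\dd t .
\end{equation}
Lemma \ref{kernel} gives $S\le e|\gamma|$. Under the hypothesis of \eqref{apriori}, $|v|\le\kappa|\gamma'|/2$. Since $|e^v-1|\le|v|e^{|v|}$ and $R_{f_t}\le1$,
\[
R_{f_t}(\gamma')|e^v-1|^2\le e^{\kappa|\gamma'|}\big(y|\gamma'|^{1/2}+s|\gamma'|\big)^2 .
\]
Apply the Cauchy--Schwarz inequality to \eqref{interp}, and then Minkowski's inequality and Lemma \ref{kernel}:
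\begin{align}
|u_f(\gamma)|^2&\le S\int K(\gamma,\gamma')e^{\kappa|\gamma'|}\big(y|\gamma'|^{1/2}+s|\gamma'|\big)^2m(\mathrm{d}\gamma')\notag\\
&\le S|\gamma|\big(r\sqrt e\,y+s\sqrt A\big)^2.\label{CS}
\end{align}
Multiply by $R_f(\gamma)=e^{-S}$ and use $Se^{-S}\le1/e$. This yields $y\le ry+s\sqrt{A/e}$, and therefore
\[
r\sqrt e\,y+s\sqrt A\le\frac{s\sqrt A}{1-r}.
\]
Substituting this and $S\le e|\gamma|$ into \eqref{CS} proves \eqref{apriori}.

\textit{Step 3. Continuation.} Suppose that $\tau G$ is regular and that $x(\tau G)\le Ms$. This holds for $\tau=0$. Identity \eqref{interp}, with $f_0=0$ and $f_1=f$, gives $|L(f,\tau G)|\le c_\Lambda$. Hence $|Z(f,\tau G)|\ge e^{-c_\Lambda}$. On the other hand, $|G|e^{|G|}\le e^{\kappa N}$, so
\[
|\partial_{\tau'}Z(f,\tau'G)|\le e^{c_\Lambda}\qquad\text{for all $f$ and all }\tau'\in[0,1].
\]
There is thus an $\eta>0$, depending only on $c_\Lambda$ and $\kappa$, with the following property. For $\tau\le\tau'\le\min(\tau+\eta,1)$, the functional $\tau'G$ is regular and
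\[
\sup_f|L(f,\tau'G)-L(f,\tau G)|\le\kappa/8 .
\]
It follows that $x(\tau'G)+s\le(M+1)s+\kappa/4\le\kappa/2$. By \eqref{apriori}, $x(\tau'G)\le Ms$. Finitely many repetitions bring us to $\tau=1$.
\end{proof}

\textit{The transportation inequality.} Equip the configurations in $\Lambda$ with the total variation metric. Let $W_1(Q,\mu_\Lambda)$ be the supremum of $Q(F)-\mu_\Lambda(F)$ over bounded measurable $1$-Lipschitz functionals $F$. This is the Wasserstein distance, by Kantorovich duality (see \cite{MSWW}, Section 2). Let $H$ denote relative entropy.

\begin{theorem}\label{transport}
For $0<z<z_*$, there is a constant $c=c(\phi,z)>0$ such that, for every $\Lambda$ and every probability measure $Q$,
\[
c\,\min\Big\{\frac{W_1(Q,\mu_\Lambda)^2}{|\Lambda|},\,W_1(Q,\mu_\Lambda)\Big\}\le H(Q|\mu_\Lambda).
\]
\end{theorem}

\begin{proof}
We use the martingale method of \cite{MSWW}, but reveal the clusters at independent uniform times, in the manner of \cite{CE}. Let $F$ be bounded and $1$-Lipschitz. Given a family $\xi$ of revealed clusters and $t\in[0,1]$, set $f=(1-t)e^{-W_+(\xi,\cdot)}$ and
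\[
a_t(\xi)=e^{-\cE(\xi)}Z(f,0),\qquad g_t(\xi)=\E_fF(\xi+\cdot).
\]
Apply Proposition \ref{response} to $G=s(F(\xi+\cdot)-F(\xi))$, divide by $s$, and let $s\downarrow0$. We get $|\E_{f^\gamma}F(\xi+\cdot)-\E_fF(\xi+\cdot)|\le M|\gamma|$. Consequently,
\[
\Delta_\gamma:=g_t(\xi+\gamma)-g_t(\xi)\quad\text{satisfies}\quad|\Delta_\gamma|\le(M+1)|\gamma| .
\]
Repulsion gives $a_t(\xi+\gamma)\le a_t(\xi)$. As in \eqref{deriv}, both $b_t=a_t$ and $b_t=a_tg_t$ satisfy $\partial_tb_t(\xi)=-\int b_t(\xi+\gamma)\,m_\Lambda(\mathrm{d}\gamma)$.

For $0\le\lambda\le\kappa/(M+1)$, consider
\[
\Psi(t)=\sum_{k\ge0}\frac{t^k}{k!}\int a_te^{\lambda g_t}\dd m_\Lambda^{\otimes k}.
\]
By Lemma \ref{rep}, $\Psi(1)/\Psi(0)=\mu_\Lambda(e^{\lambda(F-\mu_\Lambda(F))})$. Writing $h^*(x)=e^x-1-x$, we compute
\begin{align*}
\Psi'(t)&=\sum_{k\ge0}\frac{t^k}{k!}\iint a_t(\xi+\gamma)e^{\lambda g_t(\xi)}h^*(\lambda\Delta_\gamma)\,m_\Lambda(\mathrm{d}\gamma)\,m_\Lambda^{\otimes k}(\mathrm{d}\xi)\\
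&\le\Psi(t)\int h^*\big(\lambda(M+1)|\gamma|\big)\,m_\Lambda(\mathrm{d}\gamma)
\le\Psi(t)\Big(\frac{\lambda(M+1)}\kappa\Big)^2c_\Lambda .
\end{align*}
The entropy inequality, which is one direction of the criterion in \cite{GL}, now gives
\[
\lambda W_1(Q,\mu_\Lambda)\le H(Q|\mu_\Lambda)+\lambda^2(M+1)^2\kappa^{-2}c_\Lambda .
\]
Optimize over $\lambda$ and use $c_\Lambda=O(|\Lambda|)$.
\end{proof}

\section{Absence of phase transition for the stable gas}\label{sec4}

A probability measure $\nu$ on locally finite configurations in $\R^d$ is a \textit{Gibbs measure} if it satisfies the Georgii--Nguyen--Zessin equation \cite{NZ}: for all $g\ge0$,
\begin{equation}\label{GNZ}
\E\sum_{x\in\omega}g(x,\omega\setminus x)=z\int\E\big[g(x,\omega)e^{-W_+(x,\omega)+W_-(x,\omega)}\big]\dd x .
\end{equation}
It satisfies a \textit{Ruelle bound} if, for some finite $\bar z$, its $n$-point correlation function is at most $\bar z^{\,n}$ for every $n$. No smallness of $\bar z$ is required. Our main result is the following.

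\begin{theorem}\label{main}
Let $\phi$ be stable and tempered, and let $0<z<z_*$. In particular, $z$ may be any positive number satisfying \eqref{explicit}.
\begin{enumerate}
\item[(a)] There is $s_0>0$ such that $Z_\Lambda(z'e^\zeta)\ne0$ for all bounded $\Lambda$, all $z'\in[0,z]$ and all complex $\zeta$ with $|\zeta|\le s_0$. The pressure exists and is real analytic on $[0,z_*)$.
\item[(b)] Suppose also that $\phi_-(x)\le C(1+|x|)^{-d-\alpha}$ for some $C,\alpha>0$. Then at most one Gibbs measure with activity $z$ satisfies a Ruelle bound.
\end{enumerate}
\end{theorem}

\begin{remark}
Ruelle \cite{Ru70} proved that, for superstable and lower regular tempered potentials, tempered Gibbs measures exist and all of them satisfy a Ruelle bound. The Lennard-Jones gas in $\R^3$ therefore has exactly one tempered Gibbs measure for every $z<z_*$. Compared with \eqref{PR}, the range of uniqueness is enlarged by a factor of at least $e^{B}$.
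\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1. Analyticity.} Take $f(\gamma)=(z'/z)^{|\gamma|}$ and $G=\zeta N$. By Lemma \ref{rep}, $Z(f,G)=Z_\Lambda(z'e^\zeta)$. Proposition \ref{response} shows that this number is not zero. Since $0\le\log Z(f,0)\le c_\Lambda$, it also gives
\[
|\log Z_\Lambda(z'e^\zeta)|\le2c_\Lambda=O(|\Lambda|).
\]
The functions $\sigma\mapsto|\Lambda|^{-1}\log Z_\Lambda(e^\sigma)$ are thus analytic and uniformly bounded on the $s_0$-neighborhood of $(-\infty,\log z]$ in $\mathbb{C}$. For very negative $\sigma$, they converge along cubes to the Mayer series (\cite{Ru69}, Section 4.3), which is analytic at activity $0$. Vitali's theorem proves (a).

\medskip
For (b), let $\nu$ be a Gibbs measure with a Ruelle bound, and draw the bonds on $\omega\sim\nu$. Iterating \eqref{GNZ} gives
\begin{equation}\label{GNZ2}
\E\sum_{\gamma\subset\omega,\ \gamma\in\cC}q(\gamma)e^{-W_-(\gamma,\omega\setminus\gamma)}g(\gamma,\omega\setminus\gamma)
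=\int\E\big[g(\gamma,\omega)e^{-W_+(\gamma,\omega)}\big]\,m(\mathrm{d}\gamma).
\end{equation}
We first show that all clusters are finite. By translating $\nu$, it suffices to consider the clusters that meet $Q_0=[0,1)^d$. Call a finite set $\gamma\subset\omega$ an \textit{animal} if it meets $Q_0$ and is connected by its own bonds. Put $\ell(\gamma)=2+\max_{x\in\gamma}|x|$.

\textit{Step 2. Rough bounds.} Almost surely, there is a random constant $C'$ such that, for every $\ell\ge2$:
\begin{enumerate}
\item[(i)] each unit cube meeting the ball $\{|x|\le\ell\}$ contains at most $C'\log\ell$ points;
\item[(ii)] each point of $\omega$ in this ball carries at most $C'\log\ell$ bonds;
\item[(iii)] all but finitely many animals satisfy $\log\ell(\gamma)\le C'|\gamma|$.
\end{enumerate}
Indeed, the Ruelle bound gives a uniform exponential moment for the number of points in a unit cube, so (i) follows from the Borel--Cantelli lemma. By (i) and the decay of $\phi_-$, we have, uniformly for $x\in\omega$ with $|x|\le\ell$,
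\begin{equation}\label{tails}
W_-(x,\omega\setminus x)=O(\log\ell),\qquad
\sum_{y\in\omega:\,|y-x|>\sqrt\ell}\phi_-(x-y)=O(\ell^{-\alpha/4}\log\ell).
\end{equation}
Given $\omega$, the number of bonds at $x$ is a sum of independent Bernoulli variables with mean at most $W_-(x,\omega\setminus x)$. Chernoff's bound and the Borel--Cantelli lemma give (ii). In particular, there are finitely many animals of each size.

For (iii), let $J$ be a large constant. If $n$ is large, an animal with $n$ points and $\ell(\gamma)>e^{Jn}$ contains a self-avoiding path from $Q_0$, with fewer than $n$ bonds, whose last bond is longer than $e^{Jn/2}$. By the Ruelle bound, the expected number of such paths is at most $C_1^ne^{-\alpha Jn/2}$, where $C_1$ does not depend on $J$. This is summable for large $J$.

\textit{Step 3. All clusters are finite.} Call a pair $x\in\gamma$, $y\in\omega\setminus\gamma$ \textit{short} if $|x-y|\le\sqrt{\ell(\gamma)}$, and \textit{long} otherwise. Split $W_-(\gamma,\omega\setminus\gamma)=W^{\mathrm s}+W^{\mathrm l}$ accordingly, and let $b(\gamma)$ be the number of short pairs that carry a bond. Put $\varepsilon=\kappa/2$. We call $\gamma$ \textit{good} if
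\[
W^{\mathrm l}\le\varepsilon|\gamma|\quad\text{and}\quad W^{\mathrm s}\le|\gamma|^3 .
\]
This property depends on $\gamma$ and $\omega$, but not on the bonds. By \eqref{tails} and (iii), all but finitely many animals are good.

Let $\gamma$ be good and let $\delta=|\gamma|^{-3}$. Since $e^{\phi_-}-1\le e^{2B}\phi_-$,
\begin{align*}
\E\big[1_{\{\gamma\text{ connected}\}}\delta^{b(\gamma)}\,\big|\,\omega\big]
&=q(\gamma)e^{-W^{\mathrm s}}\prod_{\text{short}}\big(1+\delta(e^{\phi_-(x-y)}-1)\big)\\
&\le q(\gamma)\exp\big(-W_-(\gamma,\omega\setminus\gamma)+\varepsilon|\gamma|+e^{2B}\big).
\end{align*}
Together with \eqref{GNZ2}, this gives
\[
\E\sum_{\text{good animals}}e^{\varepsilon|\gamma|}|\gamma|^{-3b(\gamma)}\le\exp(e^{2B})\sum_nn\,w_n(ze^\kappa)^n<\infty .
\]
Hence, almost surely, all but finitely many animals satisfy
\begin{equation}\label{iso}
b(\gamma)\ge\frac{\varepsilon|\gamma|}{3\log|\gamma|}.
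\end{equation}

Suppose that an infinite cluster meets $Q_0$. Choose in it an animal $\gamma_0$ larger than every exception to \eqref{iso}. Obtain $\gamma_{j+1}$ from $\gamma_j$ by adding the outer endpoints of its short bonds. Then $\ell(\gamma_{j+1})\le\ell(\gamma_j)+\sqrt{\ell(\gamma_j)}$, so $\ell(\gamma_j)=O(j^2)$. By (i), $|\gamma_j|=O(j^{2d+1})$. But (ii) and \eqref{iso} give
\[
|\gamma_{j+1}|\ge\Big(1+\frac{c}{\log^2j}\Big)|\gamma_j|
\]
for some $c>0$ and all large $j$. This forces superpolynomial growth, a contradiction.

\textit{Step 4. Uniqueness.} Let $\xi$ be the point process of clusters. Given $\omega$, a set $\gamma\subset\omega$ is a cluster with probability $q(\gamma)e^{-W_-(\gamma,\omega\setminus\gamma)}$, and this event is independent of the bonds inside $\omega\setminus\gamma$. By Step 3, every point belongs to a cluster in $\xi$. Thus \eqref{GNZ2} becomes
\[
\E\sum_{\gamma\in\xi}g(\gamma,\xi-\gamma)=\int\E\big[g(\gamma,\xi)e^{-W_+(\gamma,\xi)}\big]\,m(\mathrm{d}\gamma).
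\]
In particular, the intensity of $\xi$ is at most $m$.

Consider the functions $f:\cC\to[0,1]$ with $\int(1-f)\dd m<\infty$. This class is convex, and it is preserved by $f\mapsto f^\gamma$ by Lemma \ref{kernel}. Set $Y(f)=\E\prod_{\gamma\in\xi}f(\gamma)$. Along a segment $f_t$ in the class, the last identity gives
\begin{equation}\label{Y}
\frac{\mathrm{d}}{\mathrm{d}t}Y(f_t)=\int(f_1-f_0)(\gamma')\,Y(f_t^{\gamma'})\,m(\mathrm{d}\gamma').
\end{equation}
Taking $f_0=1$ and using $Y(f^\gamma)\le Y(f)$, we see that $Y(f)\ge\exp(-\int(1-f)\dd m)>0$. So $R_f(\gamma):=Y(f^\gamma)/Y(f)$ lies in $(0,1]$. By \eqref{Y}, it equals $e^{-S}$, where $S$ is given by \eqref{S} with $m$ in place of $m_\Lambda$.

Let $R'$ and $S'$ be the same quantities for a second Gibbs measure with a Ruelle bound, and put
\[
\Delta:=\sup_{f,\gamma}\frac{\big(\sqrt{R_f(\gamma)}-\sqrt{R'_f(\gamma)}\big)^2}{|\gamma|}\le1 .
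\]
The function $x\mapsto e^{-x^2/2}$ is $e^{-1/2}$-Lipschitz. The triangle inequality in $L^2$ and Lemma \ref{kernel} therefore give
\[
\Big(\sqrt{R_f(\gamma)}-\sqrt{R'_f(\gamma)}\Big)^2\le\frac{(\sqrt S-\sqrt{S'})^2}e
\le\frac\Delta e\int K(\gamma,\gamma')|\gamma'|\,m(\mathrm{d}\gamma')\le\frac{D(z)}e\,\Delta|\gamma| .
\]
Since $D(z)<e$, we conclude that $\Delta=0$. By \eqref{Y} with $f_0=1$, the two measures have the same functional $Y$. Finally, take $f(\gamma)=\exp(-\sum_{x\in\gamma}\psi(x))$, with $\psi\ge0$ continuous and compactly supported. This shows that the two measures have the same Laplace functional.
\end{proof}

\begin{remark}
For $\phi\ge0$, Theorem \ref{main} reduces to Theorem \ref{MPthm}. It does not contain the geometric refinements of \cite{MP2,GJMPPS} for repulsive potentials. Likewise, the bound of \cite{He} involves a connective constant and can be larger than \eqref{explicit} for a hard core with a weak attraction.
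\end{remark}

\section{Low temperatures}\label{sec5}

Let $\phi=\beta v$, where $\beta\ge1$ and $v$ is stable and tempered. We assume that $v$ has an \textit{attractive well}. By this we mean that $v\le0$ outside a ball of radius $r_0$ centered at the origin, and that $v\le-\sigma<0$ on a set of positive measure in the half-space $\{x^{(1)}>r_0\}$. The Lennard-Jones potential is an example. In this section, the constants depend only on $v$, $r_0$ and $\sigma$.

Jansen \cite{Ja} related the Mayer radius at low temperature to a rapid increase of the density, on the scale of $\beta^{-1}\log z$. The next result locates the end of the dilute regime with an exponentially small relative error in $z$.

\begin{theorem}\label{low}
\begin{enumerate}
\item[(a)] We have $z_0\exp(-Ce^{-\beta\sigma/3})\le z_*\le z_0$.
\item[(b)] Suppose also that $v=+\infty$ near the origin and that $v(x)=0$ for $|x|\ge R$. There is $c>0$ such that, for all large $\beta$ and all sufficiently large cubes $\Lambda$, the function $\zeta\mapsto Z_\Lambda(z_0e^\zeta)$ has a zero with $|\zeta|<e^{-c\beta}$.
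\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1. Concatenation.} We use the familiar concatenation argument for lattice animals. Put
\[
I:=\int_{\{y^{(1)}>r_0\}}(e^{\phi_-(y)}-1)\dd y\ge c_1e^{\beta\sigma}.
\]
The number $w_n$ is the integral of $qe^{-U}$ over $n$-point sets modulo translation. Place an $n$-point set $\gamma$ with its rightmost point at $0$, and a $k$-point set $\gamma'$ with its leftmost point at $y$, where $y^{(1)}>r_0$. All interactions between the two sets are non-positive, so
\[
e^{-U(\gamma\cup\gamma')}\ge e^{-U(\gamma)-U(\gamma')+\phi_-(y)},\qquad q(\gamma\cup\gamma')\ge q(\gamma)q(\gamma')k_-(y).
\]
The union determines $\gamma$, $\gamma'$ and $y$, because $\gamma$ consists of its $n$ leftmost points. Hence $w_{n+k}\ge Iw_nw_k$. Fekete's lemma gives
\begin{equation}\label{fekete}
w_nz_0^n\le1/I\qquad\text{for all }n .
\end{equation}
As $C_+$ is bounded uniformly in $\beta$, we obtain $D(z_0e^{-\delta})\le C_2e^{-\beta\sigma}\delta^{-3}$ for all $\delta>0$. This proves (a).

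\textit{Step 2. The pressure beyond $z_0$.} Because of the hard core, the attraction felt by one particle is at most $\beta A_0$, for some constant $A_0$. Consider a grid of cubes $Q$ of side $L\ge\max(R,1)$, shifted uniformly at random. On average, at most $2dR|\gamma|/L$ points of $\gamma$ lie within distance $R$ of a face. With $C_3=2dRA_0$, Jensen's inequality gives
\[
e^{-U(\gamma)}\le e^{C_3\beta|\gamma|/L}\;\E_{\mathrm{shift}}\prod_Qe^{-U(\gamma\cap Q)} .
\]
If $q(\gamma)>0$, the cubes meeting $\gamma$ form a connected set, where cubes that touch are adjacent. At most $(e3^d)^k$ connected sets of $k$ cubes contain a given cube. Integrating over the sets $\gamma$ whose leftmost point is in $[0,1)^d$, we get
\[
\sum_nw_nz^n\le2^d\sum_{k\ge1}\Big(e3^d\big[Z_Q(ze^{C_3\beta/L})-1\big]\Big)^k .
\]
For small $\varepsilon>0$, choose $z=z_0e^{\varepsilon/2}$ and $L=2C_3\beta/\varepsilon$. The left-hand side diverges, so $Z_Q(z_0e^\varepsilon)\ge1+1/(e3^d)$. Now fill $\Lambda$ with translates of $Q$ at mutual distance $R$. The function $P(\zeta):=|\Lambda|^{-1}\log Z_\Lambda(z_0e^\zeta)$ then satisfies
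\begin{equation}\label{lower}
P(\varepsilon)\ge c_4(\varepsilon/\beta)^d
\end{equation}
for all sufficiently large cubes $\Lambda$.

\textit{Step 3. A nearby zero.} Let $\varepsilon=e^{-c\beta}/4$, where $0<c<\sigma$. By Lemma \ref{rep}, \eqref{mass} and \eqref{fekete},
\[
0\le P(\zeta)\le\frac1{I\varepsilon}\qquad\text{for real }\zeta\le-\varepsilon .
\]
The hard core bounds the density, and hence the derivative of $P$ on the real line. Therefore $P(4\varepsilon)\le1$ for large $\beta$.

Suppose that there is no zero in the disc $|\zeta|<4\varepsilon$. Then $P$ is analytic there, with $\operatorname{Re}P\le P(4\varepsilon)\le1$ and $P(0)\in[0,1]$. The Borel--Carath\'eodory inequality bounds $|P|$ by an absolute constant on $|\zeta|\le3\varepsilon$. Apply the two-constants theorem in this smaller disc, slit along $[-3\varepsilon,-\varepsilon]$. It gives
\[
P(\varepsilon)\le C_5(I\varepsilon)^{-\theta}
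\]
for an absolute constant $\theta\in(0,1)$. If $c(d+\theta)<\theta\sigma$, this contradicts \eqref{lower} for large $\beta$.
\end{proof}

\begin{remark}
Part (b) does not assert a phase transition; it holds in dimension one as well. It shows that a zero-free neighborhood of the positive axis which passes $z_0$ must have exponentially small relative width there. Between $z_0e^{-1/\beta}$ and $z_0e^{1/\beta}$, the pressure rises from $O(\beta e^{-\beta\sigma})$ to at least a constant times $\beta^{-2d}$.
\end{remark}

\end{document}
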